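\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate,a4wide}

\newcommand{\C}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\WW}{\mathcal W}
\newcommand{\Sy}{\mathfrak S}
\newcommand{\one}{\mathbf 1}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ide}{id}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem*{convention}{Conventions}
\newtheorem*{nonumbering}{Theorem}

\begin{document}

\title[Constant cycle subvarieties and Hilbert schemes]{Constant cycle subvarieties and the Chow ring of Hilbert schemes of K3 surfaces}
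\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Voisin has conjectured that the Beauville--Voisin ring of a hyperk\"ahler variety still injects into cohomology after adjoining all codimension $i$ subvarieties covered by $i$-dimensional constant cycle subvarieties. For Hilbert schemes of K3 surfaces of Picard number at most $19$, we prove this for cycles of dimension at most $3$, and we prove the full analogue for symmetric products. For up to $230$ points on a K3 surface of Picard number $1$, we prove the conjecture in all degrees modulo the negative part of the Chow ring, which Murre's conjecture predicts to be zero.
\end{abstract}

\maketitle

\section{Introduction}

Let $A^\ast(X)$ be the Chow ring, with rational coefficients, of a smooth complex projective variety $X$. When $X$ is hyperk\"ahler, the natural cycles on $X$ should be governed by their cohomology classes:

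\begin{conjecture}[Beauville--Voisin \cite{Be}, \cite{V08}]\label{bv}
On a hyperk\"ahler variety $X$, the cycle class map is injective on the subalgebra of $A^\ast(X)$ generated by divisors and by the Chern classes of $T_X$.
\end{conjecture}

Known cases include K3 surfaces \cite{BV}, their Hilbert schemes \cite{MN}, Fano varieties of lines on cubic fourfolds \cite{V08} and double EPW sextics \cite{La}. In \cite{La}, Laterveer proves injectivity for zero-cycles and one-cycles on a larger subalgebra as well. This raises the question of how far the subalgebra can be enlarged. Voisin has proposed an answer in terms of rational equivalence of points.

Recall that a \emph{constant cycle subvariety} of $X$ is a subvariety whose points all have the same class in $A_0(X)$. We call an irreducible $Z\subset X$ of codimension $i$ a \emph{Voisin subvariety} if each point of $Z$ lies on an irreducible constant cycle subvariety of $X$ of dimension $i$. Let
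\[ V^\ast(X)\ \subset\ A^\ast(X) \]
be the subalgebra generated by divisors, Chern classes and classes of Voisin subvarieties. Combined with Conjecture \ref{bv}, Voisin's conjecture reads as follows.

\begin{conjecture}[Voisin \cite{V16}]\label{conj}
On a hyperk\"ahler variety $X$, the cycle class map is injective on $V^\ast(X)$.
\end{conjecture}

The new generators are not given by any formula, and so the methods of \cite{V08}, \cite{Yin}, \cite{MN} do not apply to them directly.

We study Conjecture \ref{conj} for the Hilbert scheme $X=S^{[n]}$ of a K3 surface. By Vial's theorem \cite{Vi}, the ring $A^\ast(X)$ has a second grading $\bigoplus_s A^\ast(X)_{(s)}$. The part with $s>0$ is the candidate for the first step of the Bloch--Beilinson filtration. The part with $s<0$ vanishes according to Murre's conjecture (B) \cite{Mur}.

\begin{nonumbering}[=Theorem \ref{main}]
Let $S$ be a projective K3 surface, let $b=22-\rho(S)$, and let $X=S^{[n]}$.
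\begin{enumerate}[(i)]
\item One has $V^\ast(X)\subset\bigoplus_{s\le 0}A^\ast(X)_{(s)}$.
\item If $\min(p,2n-p)<b(b+1)/2$, then every homologically trivial element of $V^p(X)$ lies in $\bigoplus_{s<0}A^p(X)_{(s)}$.
\end{enumerate}
\end{nonumbering}

For $\rho(S)=1$ the inequality in (ii) holds in every degree as soon as $n\le230$. For $\rho(S)\le 19$ and all $n$, we obtain two unconditional cases. Conjecture \ref{conj} holds on $S^{[n]}$ for cycles of dimension at most $3$ (Corollary \ref{cor}), and its analogue holds in all degrees on the symmetric product $S^{(n)}$ (Theorem \ref{sym}). These results fall short of Conjecture \ref{conj} for Hilbert schemes: we do not prove that the negative part vanishes, and we do not remove the bound in (ii). See Remark \ref{short}.

The proof replaces formulas by symmetry. Let $t$ be the transcendental motive of $S$. The orthogonal Lie algebra of $t$ makes sense in the category of Chow motives, and it acts on the motives of the powers of $S$. We show that the class of a constant cycle subvariety is annihilated by multiplication with $t$. An $\mathfrak{sl}_2$ argument then shows that the degree $0$ part of a Voisin subvariety is invariant. Finally, a Casimir operator expresses invariant cycles in terms of diagonals. Finite-dimensionality of $t$ is not assumed at any stage.

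Several ingredients are due to others. The Lie algebra is that of Looijenga--Lunts \cite{LL} and Verbitsky \cite{Ve}. Its N\'eron--Severi part was lifted to the Chow ring of $S^{[n]}$ by Oberdieck \cite{Ob} and Negu\c t--Oberdieck--Yin \cite{NOY}; here we need the transcendental part. The use of orthogonal invariant theory for cycles on powers of $S$ goes back to Voisin \cite{V08} and Yin \cite{Yin}. We also rely on the decomposition of de Cataldo--Migliorini \cite{dCM}, and on Voisin's description of large orbits for rational equivalence \cite{V15b}.

\begin{convention}
Varieties are defined over $\C$, and Chow groups have $\QQ$-coefficients. We use Chow motives with Tate twists forgotten, so that $\Hom(h(Y),h(Y'))=A^\ast(Y\times Y')$ and $\Hom(\one,h(Y))=A^\ast(Y)$. Throughout, $S$ is a projective K3 surface, $\rho$ is its Picard number and $b=22-\rho$.
\end{convention}

\section{Preliminaries}

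\subsection{The motive of a K3 surface}

Let $o\in A^2(S)$ be the class of a point on a rational curve. Let $D_1,\dots,D_\rho$ be a basis of $A^1(S)$, with dual basis $D_j^\vee$. The cycle
\[ \pi:=\Delta_S-o\times S-S\times o-\sum_j D_j\times D_j^\vee\ \in A^2(S\times S) \]
is a symmetric projector. We put $t=(S,\pi)$ and $h=h(S)$, so that
\begin{equation}\label{dec}
h=\one\cdot 1\ \oplus\ \bigoplus_j\one\cdot D_j\ \oplus\ t\ \oplus\ \one\cdot o .
\end{equation}
The intersection form $q\colon t\otimes t\to\one$ and the cycle $\pi\colon\one\to t\otimes t$ make $t$ self-dual, and $q\circ\pi=b$.

\begin{theorem}[Beauville--Voisin \cite{BV}]\label{rel}
The class $o$ does not depend on the rational curve. The class $c_2(S)$ and all products of two divisors are multiples of $o$. For $D\in A^1(S)$ one has
\[ \pi_{12}\cdot p_1^\ast D=\pi_{12}\cdot p_1^\ast o=0,\qquad \pi_{12}^2=b\,(o\times o),\qquad \pi_{12}\cdot\pi_{13}=p_1^\ast o\cdot\pi_{23}, \]
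where $p_i$ is the $i$-th projection and $\pi_{ij}=(p_i,p_j)^\ast\pi$.
\end{theorem}

\begin{proof}
See \cite{BV}. The relations are written in this form in \cite{Yin}.
\end{proof}

By \eqref{dec}, the motive $h^{\otimes k}$ is a direct sum of copies of tensor powers $t^{\otimes r}$. A summand is specified by assigning one of the symbols $1,D_j,t,o$ to each of the $k$ indices. The \emph{components} of a cycle $z\in A^\ast(S^k)$ are its images in these summands. They are elements of $\Hom(\one,t^{\otimes r})\subset A^\ast(S^r)$.

\begin{definition}
An element of $\Hom(\one,t^{\otimes r})$ of codimension $c$ has \emph{degree} $s=2(c-r)$. We write $A^\ast(S^k)_{(s)}$ for the cycles all of whose components have degree $s$, and $z=\sum_s z_{(s)}$ for the resulting decomposition.

A morphism between sums of tensor powers of $t$ is \emph{tautological} if its matrix entries are linear combinations of morphisms built from $q$, $\pi$ and permutations, by composition and tensor product.
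\end{definition}

Tautological morphisms preserve the degree $s$, and $s$ is additive for exterior products. Cycles of degree $s\neq0$ are homologically trivial. By Theorem \ref{rel}, every polynomial in divisors, diagonals and the classes $p_i^\ast o$ on $S^{k+k'}$ defines a tautological morphism $h^{\otimes k}\to h^{\otimes k'}$.

Since $A^1(S^r)=\bigoplus_i p_i^\ast A^1(S)$, we have
\begin{equation}\label{low}
\Hom(\one,t^{\otimes r})\cap A^c(S^r)=0\qquad\text{for } r\ge1,\ c\le1 .
\end{equation}

\subsection{An orthogonal Lie algebra}

We describe tautological morphisms using variables $\alpha,\beta,x$ ``in $t$''. For instance, the formula $e_\alpha(x)=q(\alpha,x)\,o$ denotes the morphism $q\colon t\otimes t\to\one\cdot o$. The computations below use only the symmetry of $q$, the duality between $q$ and $\pi$, and the equality $q\circ\pi=b$. They are therefore valid for Chow motives.

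We define morphisms $e,f\colon t\otimes h\to h$, $H\colon h\to h$ and $R\colon t\otimes t\otimes h\to h$ by
\begin{align*}
e_\alpha(1)&=\alpha, & e_\alpha(x)&=q(\alpha,x)\,o, & H(1)&=-1,\\
f_\alpha(o)&=\alpha, & f_\alpha(x)&=q(\alpha,x)\,1, & H(o)&=o,
\end{align*}
\[ R_{\alpha\beta}(x)=q(\beta,x)\,\alpha-q(\alpha,x)\,\beta , \]
and by zero on the remaining summands of \eqref{dec}. Theorem \ref{rel} says that $e$ is the intersection product $t\otimes h\to h$.

We let $H$ and $R$ act on $h^{\otimes k}$ by the Leibniz rule. Counting the symbols in a summand shows that
\begin{equation}\label{H}
H\ \text{acts on}\ A^p(S^k)_{(s)}\ \text{as}\ p-k-s/2 .
\end{equation}
Given non-zero integers $\nu=(\nu_1,\dots,\nu_k)$, we put
\[ E_\alpha=\sum_i\nu_i\,e_\alpha^{(i)},\qquad F_\alpha=\sum_i\nu_i^{-1}f_\alpha^{(i)}, \]
where the superscript indicates the factor of $h^{\otimes k}$ acted upon. One has
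\begin{equation}\label{comm}
[E_\alpha,F_\beta]=R_{\alpha\beta}+q(\alpha,\beta)H,\qquad [H,E_\alpha]=E_\alpha,\qquad [H,F_\alpha]=-F_\alpha .
\end{equation}
Indeed, operators on different factors commute, and for $k=1$ one checks \eqref{comm} on each summand of \eqref{dec}.

\begin{definition}
A cycle $z\in A^\ast(S^k)$ is \emph{invariant} if the morphism $R_{\alpha\beta}(z)\colon t\otimes t\to h^{\otimes k}$ is zero. It is \emph{admissible} if $z_{(s)}=0$ for $s>0$ and $z_{(0)}$ is invariant.
\end{definition}

\begin{lemma}\label{stable}
Tautological cycles are invariant of degree $0$. Invariant cycles and admissible cycles are each stable under exterior products and under tautological morphisms.
\end{lemma}

\begin{proof}
The operator $R_{\alpha\beta}$ is skew for $q$. Hence it commutes with $q$, with $\pi$ and with permutations, and so with all tautological morphisms. For exterior products, use the Leibniz rule and the equality $(z\times z')_{(0)}=z_{(0)}\times z'_{(0)}$, which holds when $z$ and $z'$ have no part of positive degree.
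\end{proof}

\begin{notation}\label{poly}
Let $\WW=\bigoplus_{j\ge0}\WW_j$, with $\WW_j=\Hom(\Sym^jt,h^{\otimes k})$. We view its elements as polynomial functions of $\alpha$. Then $E=E_\alpha$ and $F=F_\alpha$ act on $\WW$ and raise $j$ by $1$. We write $Q$ for multiplication by $q(\alpha,\alpha)$.
\end{notation}

\begin{proposition}\label{sl2}
Let $w\in A^k(S^k)$, and assume that $E_\alpha(w)=0$ for some choice of $\nu$. Then $w$ is admissible.
\end{proposition}

\begin{proof}
We first check that $Q$ is injective on $\WW$. Let $L\colon\WW_j\to\WW_{j-2}$ be the Laplacian, that is, $j(j-1)$ times precomposition with $\pi$. On $\WW_j$ one has $[L,Q]=4j+2b$. By induction, for $y\in\WW_j$ and $i\ge1$,
\[ L^iQy=QL^iy+2i\,(2j-2i+2+b)\,L^{i-1}y . \]
If $y\ne0$, take $i$ maximal with $L^{i-1}y\neq0$. Then $2i-2\le j$, so the coefficient is positive, and $Qy\neq0$.

Thus $\WW$ embeds in $\WW[Q^{-1}]$. Since $R_{\alpha\alpha}=0$, the relations \eqref{comm} show that $(E,\,2H,\,2Q^{-1}F)$ is an $\mathfrak{sl}_2$-triple on this space. The operator $H$ is diagonalizable with eigenvalues in $[-k,k]$, and so $F$ is nilpotent.

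By \eqref{H}, the cycle $w_{(s)}$ has eigenvalue $-s$ for $2H$. As $E$ shifts all eigenvalues by the same amount, each $w_{(s)}$ is killed by $E$. If it is non-zero, it is therefore a highest weight vector of weight $-s$ in a finite-dimensional irreducible representation. This forces $w_{(s)}=0$ for $s>0$, and $Fw_{(0)}=0$. Finally, \eqref{comm} gives
\[ R_{\alpha\beta}\,w_{(0)}=E_\alpha F_\beta\, w_{(0)}-F_\beta E_\alpha\, w_{(0)}-q(\alpha,\beta)H\,w_{(0)}=0 .\qedhere \]
\end{proof}

\subsection{Invariant cycles}

The next result is a form of the fundamental theorems of orthogonal invariant theory that holds modulo rational equivalence.

\begin{proposition}\label{inv}
Let $y\in\Hom(\one,t^{\otimes r})$ be invariant. Assume that $y$ is fixed by a subgroup $\Sy_{r_1}\times\dots\times\Sy_{r_\ell}\subset\Sy_r$, where $r=r_1+\dots+r_\ell$ and $\ell<b$. Then $y$ is tautological. If in addition $y$ is homologically trivial, then $y=0$.
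\end{proposition}

\begin{proof}
We use induction on $r$, the case $r=0$ being clear. Let $s_{ij}$ be the transposition of the factors $i$ and $j$. Let $\epsilon_{ij}$ be the operator $\pi\circ q$ on these two factors.

Consider $R_{\alpha\beta}R_{\beta\alpha}$, with the two occurrences of $\alpha$ contracted by $\pi$, and likewise those of $\beta$. When both operators act on the same factor $t$, the result is $2(b-1)$. When they act on different factors $i$ and $j$, it is $2(s_{ij}-\epsilon_{ij})$. Since $y$ is invariant, we obtain
\begin{equation}\label{cas}
Ay=2\sum_{i<j}\epsilon_{ij}\,y,\qquad\text{where}\quad A:=(b-1)r+2\sum_{i<j}s_{ij}\ \in\QQ[\Sy_r].
\end{equation}
The element $A$ is central. On the irreducible representation attached to a partition $\lambda$ of $r$, it acts as the scalar
\[ \sum_i\lambda_i(\lambda_i+b-2i)=\sum_i\lambda_i(\lambda_i-1)+\sum_i\lambda_i(b+1-2i). \]
By Young's rule, every $\lambda$ occurring in $\QQ[\Sy_r]\,y$ has $\ell'\le\ell$ rows. The sequences $\lambda_i$ and $b+1-2i$ are both non-increasing, so Chebyshev's sum inequality bounds the last sum from below by $r(b-\ell')>0$. Hence there exists $A'\in\QQ[\Sy_r]$ with $y=A'Ay$.

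Now $\epsilon_{ij}y$ is the product of $\pi_{ij}$ with the contraction of $y$ in the factors $i$ and $j$. That contraction is invariant by Lemma \ref{stable}, and it is fixed by a Young subgroup of $\Sy_{r-2}$ with at most $\ell$ factors. By induction it is tautological. Equation \eqref{cas} now shows that $y$ is tautological.

Thus $y$ is a combination of products $\prod\pi_{ij}$ over perfect matchings of $\{1,\dots,r\}$. We may average each product over $\Sy_{r_1}\times\dots\times\Sy_{r_\ell}$. The average depends only on the numbers $m_{uv}$ of pairs joining the $u$-th block to the $v$-th block, for $u\le v$. Its cohomology class, viewed as a polynomial function of $\ell$ vectors $x_1,\dots,x_\ell\in H^2_{tr}(S,\C)$, is
\[ \prod_{u\le v}q(x_u,x_v)^{m_{uv}} . \]
Since $\ell\le b$, every complex symmetric $\ell\times\ell$ matrix is a Gram matrix of such vectors. These monomials are therefore linearly independent, which proves the last assertion.
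\end{proof}

\subsection{The Chow ring of Hilbert schemes}

Let $X=S^{[n]}$. For a partition $\nu=(\nu_1,\dots,\nu_k)$ of $n$, map $S^k$ to $S^{(n)}$ by $x\mapsto\sum\nu_ix_i$. Let $\Gamma_\nu\subset S^k\times X$ be the reduced fibre product over $S^{(n)}$. It has dimension $n+k$. For $z\in A^p(X)$ we put
\[ z_\nu:=\Gamma_\nu^\ast(z)\ \in A^{p-n+k}(S^k). \]
This cycle is fixed by the group $\Sy_\nu$ permuting the indices with equal $\nu_i$.

\begin{theorem}[de Cataldo--Migliorini \cite{dCM}]\label{dcm}
The map $z\mapsto(z_\nu)_\nu$ is an isomorphism from $A^\ast(X)$ onto $\bigoplus_\nu A^\ast(S^k)^{\Sy_\nu}$. There are constants $c_\nu\in\QQ^\ast$ such that $z=\sum_\nu c_\nu(\Gamma_\nu)_\ast z_\nu$ for all $z$.
\end{theorem}

\begin{theorem}[Voisin]\label{univ}
If $z$ is a polynomial in divisors and Chern classes of $X$, then each $z_\nu$ is tautological. The pull-back of the small diagonal of $X^3$ under any $\Gamma_\nu\times\Gamma_{\nu'}\times\Gamma_{\nu''}$ is tautological.
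\end{theorem}

\begin{proof}
See \cite[Proposition 2.6]{V08} for the first assertion and \cite[Proposition 5.6]{V15a} for the second.
\end{proof}

We let $A^\ast(X)_{(s)}$ be the group of cycles $z$ such that every $z_\nu$ has degree $s$. This is the grading of \cite{Vi}. We call $z$ \emph{admissible} if every $z_\nu$ is admissible.

\begin{corollary}\label{ring}
The admissible cycles form a subalgebra of $A^\ast(X)$ containing the divisors and the Chern classes.
\end{corollary}

\begin{proof}
By Theorems \ref{dcm} and \ref{univ}, the cycle $(z\cdot z')_\nu$ is a sum of images of the exterior products $z_{\nu'}\times z'_{\nu''}$ under tautological morphisms. Now apply Lemma \ref{stable}.
\end{proof}

\subsection{Large orbits for rational equivalence}

For non-zero integers $\nu=(\nu_1,\dots,\nu_k)$ and $x\in S^k$, we write
\[ \sigma_\nu(x):=\sum_i\nu_i(x_i-o)\ \in A^2(S). \]
The following lemma is a weighted version of a theorem of Voisin \cite{V15b}, and the proof follows her idea.

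\begin{lemma}\label{orbit}
Let $Y\subset S^k$ be irreducible of dimension $j$, and assume that $\sigma_\nu$ is constant on $Y$. Then $Y$ contains a point with at least $j$ coordinates of class $o$.
\end{lemma}

\begin{proof}
Let $\omega$ be a symplectic form on $S$, and let $T\subset\bigoplus_iT_i$ be the tangent space to $Y$ at a smooth point $y$, where $T_i=T_{y_i}S$. By Mumford's theorem \cite{Mum}, $T$ is isotropic for $\sum\nu_i\,p_i^\ast\omega$. Hence
\[ \dim\Bigl(T\cap\bigoplus_{i\in J}T_i\Bigr)\le|J|\qquad\text{for all }J\subset\{1,\dots,k\}. \]
Equivalently, the images in $T^\vee$ of the $T_i^\vee$ with $i\notin J$ span a space of dimension at least $j-|J|$. By the defect form of Rado's theorem on independent transversals \cite[Section 11.2]{Ox}, there are a set $I$ of $j$ indices and linear forms $\phi_i\in T_i^\vee$, for $i\in I$, that restrict to a basis of $T^\vee$.

By the theorem of Bogomolov and Mumford \cite{MM}, there is an effective ample divisor $C\subset S$ whose components are rational. For $N\gg0$, choose $C_i\in|NC|$ through $y_i$ with conormal vector $\phi_i$. Then $y$ is an isolated point of $Y\cap\bigcap_{i\in I}p_i^{-1}(C_i)$. The line bundles involved are globally generated, so $Y\cdot\prod_{i\in I}p_i^\ast C$ has positive degree \cite[Section 12.2]{F}. Thus $Y$ meets $\bigcap_{i\in I}p_i^{-1}(C)$, and every point of $C$ has class $o$.
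\end{proof}

\begin{corollary}\label{short-sum}
Let $x\in S^{[n]}$ lie on an irreducible constant cycle subvariety of dimension $i$, and let $\sigma(x)\in A^2(S)$ be the class of the associated zero-cycle minus $n\,o$. Then $d:=n-i\ge0$, and $\sigma(x)=\sigma_\mu(y)$ for some $y\in S^d$ and $\mu\in\{1,\dots,n\}^d$.
\end{corollary}

\begin{proof}
The map $\sigma$ is induced by a correspondence, so it is constant on the given subvariety. Let $\nu=(\nu_1,\dots,\nu_k)$ be the multiplicities of a general point of that subvariety. The fibre of the Hilbert--Chow morphism at such a point has dimension $n-k$. We therefore obtain an irreducible $Y\subset S^k$ of dimension $j\ge i-(n-k)$ on which $\sigma_\nu$ equals $\sigma(x)$. By Lemma \ref{orbit}, $\sigma(x)$ is a sum of $k-j\le d$ terms $\nu_l(y_l-o)$. To get exactly $d$ terms, add points of class $o$ with weight $1$.
\end{proof}

\section{Proof of the main result}

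\begin{theorem}\label{main}
Let $S$ be a projective K3 surface, let $b=22-\rho(S)$, and let $X=S^{[n]}$.
\begin{enumerate}[(i)]
\item One has $V^\ast(X)\subset\bigoplus_{s\le 0}A^\ast(X)_{(s)}$.
\item If $\min(p,2n-p)<b(b+1)/2$, then every homologically trivial element of $V^p(X)$ lies in $\bigoplus_{s<0}A^p(X)_{(s)}$.
\end{enumerate}
\end{theorem}

The link between rational equivalence of points and the Lie algebra is the following.

\begin{proposition}\label{heart}
Let $\nu_1,\dots,\nu_k$ be non-zero integers, and let $W\subset S^k$ be an irreducible subvariety on which $\sigma_\nu$ vanishes. Then $E_\alpha[W]=0$. In particular, if $\dim W=k$ then $[W]$ is admissible.
\end{proposition}

\begin{proof}
Let $\wt W\to W$ be a resolution, with projections $g_i\colon\wt W\to S$, and put
\[ \gamma:=\sum_i\nu_i\,(g_i\times\ide)^\ast\pi\ \in A^2(\wt W\times S). \]
The restriction of $\pi$ to $x\times S$ is $x-o$. Hence $\gamma$ restricts to zero on every fibre of $\wt W\times S\to\wt W$. By Bloch--Srinivas \cite{BS}, $\gamma$ is supported over a divisor of $\wt W$. It is thus a sum of push-forwards of divisor classes on products $D\times S$, where $D$ runs over resolutions of the components of that divisor.

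Since $H^1(S,\mathcal O_S)=0$, a divisor class on $D\times S$ is a sum of pull-backs from the two factors. Such classes are killed by $\pi$ acting on the factor $S$. But $\gamma$ is fixed by this projector, and so $\gamma=0$.

The push-forward of $\gamma$ to $S^k\times S$ is the cycle defining $E_\alpha[W]\colon t\to h^{\otimes k}$, because $e$ is the intersection product. This proves the first assertion. The second follows from Proposition \ref{sl2}.
\end{proof}

\begin{lemma}\label{cover}
Let $Y\subset S^k$ be irreducible of dimension $k+d$, with $d\ge0$. Assume that for each $x\in Y$ there are $y\in S^d$ and positive integers $\mu=(\mu_1,\dots,\mu_d)$ with $\sigma_\nu(x)=\sigma_\mu(y)$. Then $[Y]$ is admissible, and $E^{d+1}[Y]\in Q\WW$.
\end{lemma}

\begin{proof}
For each $\mu$, the locus in $Y\times S^d$ where $\sigma_\nu(x)=\sigma_\mu(y)$ is a countable union of closed subvarieties. As $\C$ is uncountable, one of these subvarieties dominates $Y$, for some $\mu$. Cutting by hyperplanes, we find an irreducible $W\subset S^{k+d}$ of dimension $k+d$, mapping onto $Y$, on which $\sigma_{(\nu,-\mu)}$ vanishes. The class $[W]$ is admissible by Proposition \ref{heart}. Its push-forward to $S^k$ is a non-zero multiple of $[Y]$, which is admissible by Lemma \ref{stable}.

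Write the relation of Proposition \ref{heart} as $E[W]=E'[W]$, where $E$ acts on the first $k$ factors with weights $\nu$, and $E'$ acts on the last $d$ factors with weights $\mu$. These operators commute, so $E^{d+1}[W]=(E')^{d+1}[W]$. Each monomial in $(E')^{d+1}$ contains some $(e_\alpha^{(j)})^2$, and $e_\alpha^2$ is $q(\alpha,\alpha)$ times multiplication by $o$. Pushing forward to $S^k$ gives the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $Z\subset X$ be a Voisin subvariety of codimension $i$, and put $d=n-i$. For a partition $\nu$ of $n$ with $k$ parts, the cycle $[Z]_\nu$ has dimension $k+d$. By refined intersection theory \cite{F}, it is supported on the image in $S^k$ of $\Gamma_\nu\cap(S^k\times Z)$. On this image, $\sigma_\nu$ takes its values in $\sigma(Z)$. By Corollary \ref{short-sum}, $[Z]_\nu$ is therefore a combination of subvarieties satisfying the hypothesis of Lemma \ref{cover}. So $[Z]$ is admissible. By Corollary \ref{ring}, every element of $V^\ast(X)$ is admissible. This proves (i).

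For (ii), let $z\in V^p(X)$ be homologically trivial. We must show that $z_{(0)}=0$. Fix a partition $\nu$ of $n$, and let $y\in\Hom(\one,t^{\otimes r})$ be a non-zero component of $(z_{(0)})_\nu$. Then $y$ is invariant, homologically trivial and of codimension $r$.

Let $I$ be the set of the $r$ indices carrying the symbol $t$. Let $a_0,a_1,a_2$ be the numbers of indices carrying $1$, a divisor and $o$ respectively. Comparing codimensions gives
\[ p=\sum_j(\nu_j-1)+r+a_1+2a_2,\qquad 2n-p=\sum_j(\nu_j-1)+r+a_1+2a_0 . \]
Let $\ell$ be the number of distinct values of $\nu_j$ for $j\in I$. Then
\[ \min(p,2n-p)\ \ge\ \sum_{j\in I}\nu_j\ \ge\ \ell(\ell+1)/2, \]
and so $\ell<b$. Since $(z_{(0)})_\nu$ is fixed by $\Sy_\nu$, the component $y$ is fixed by a Young subgroup of $\Sy_r$ with $\ell$ factors. Proposition \ref{inv} gives $y=0$, a contradiction. Hence $(z_{(0)})_\nu=0$ for all $\nu$, and $z_{(0)}=0$ by Theorem \ref{dcm}.
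\end{proof}

\begin{corollary}\label{cor}
Let $X=S^{[n]}$.
\begin{enumerate}[(i)]
\item If $\rho(S)\le19$, then $V^p(X)$ injects into cohomology for all $p\ge2n-3$.
\item If $n<b(b+1)/2$, the cycles $z_{(0)}$ with $z\in V^\ast(X)$ form a subalgebra of $A^\ast(X)$ that maps isomorphically onto the image of $V^\ast(X)$ in cohomology. If moreover $A^\ast(X)_{(s)}=0$ for $s<0$, as Murre's conjecture predicts, then Conjecture \ref{conj} holds for $X$.
\end{enumerate}
\end{corollary}

\begin{proof}
(i) Here $b(b+1)/2\ge6$, so it suffices to show that $A^p(X)_{(s)}=0$ for $s<0$. For $z\in A^p(X)$, a component of $z_\nu$ is a cycle on some $S^r$ of dimension $\delta\le 2n-p\le3$. If its degree is negative, then $r<\delta$. Thus $r\le2$, and its codimension is $2r-\delta\le r-1$. It vanishes by \eqref{low} if $r\geq 1$, and trivially if $r=0$.

(ii) By Theorem \ref{main}(i), the map $z\mapsto z_{(0)}$ is a ring homomorphism on $V^\ast(X)$. It preserves cohomology classes. As $\min(p,2n-p)\le n$, Theorem \ref{main}(ii) applies in all degrees.
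\end{proof}

On symmetric products, the negative part can be eliminated. We identify $A^\ast(S^{(n)})$ with $A^\ast(S^n)^{\Sy_n}$. We define Voisin subvarieties of $S^{(n)}$ and the algebra $V^\ast(S^{(n)})$ as before, using the Chern classes of $S^n$.

\begin{theorem}\label{sym}
If $\rho(S)\le19$, then $V^\ast(S^{(n)})$ injects into cohomology for all $n$.
\end{theorem}

\begin{proof}
The symmetric invariant cycles of degree $0$ form a subalgebra of $A^\ast(S^n)$, by Lemma \ref{stable}. This subalgebra injects into cohomology, by Proposition \ref{inv} with $\ell\le1$. We will show that it contains the class $z$ of any Voisin subvariety, say of dimension $n+d$.

Take $\nu=(1,\dots,1)$. By Lemmas \ref{orbit} and \ref{cover}, $z$ is admissible and $E^{d+1}z\in Q\WW$. Fix $m>0$; it remains to prove that $z':=z_{(-2m)}$ vanishes. By \eqref{H}, we have $Hz'=(m-d)z'$, and separating eigenvalues of $H$ gives $E^{d+1}z'\in Q\WW$.

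Write $u$ and $v$ for the summands $1$ and $o$ of $h$. We view $z'\in\Hom(\one,\Sym^nh)$ as a polynomial in $u$, $v$ and the $D_j$, with coefficients in $\Hom(\one,\Sym^\ast t)$. The operator $E$ is a derivation killing the $D_j$. We may thus treat each monomial in the $D_j$ separately, and we omit these variables.

Let $t_j\subset\Sym^jt$ be the kernel of contraction by $q$. Since $b>0$, the usual formulas for harmonic projection give a tautological decomposition $\Sym^rt=\bigoplus_i\pi^i\,t_{r-2i}$. Hence
\[ z'\ \in\ \bigoplus_j\Hom(\one,t_j)\otimes G_j , \]
where each $G_j$ is spanned by finitely many monomials in $u,v,\pi$ with $\deg_u-\deg_v=d-m$. The coefficients of $z'$ in $\Hom(\one,t_j)$ have codimension $j-m$.

Let $\Phi$ be the tautological morphism on $\bigoplus_j t_j\otimes G_j$ given by $E^{d+1}$ followed by harmonic projection in $\alpha$. Then $\Phi z'=0$. Let $\Phi^\dagger$ be its transpose with respect to $q$ and the monomial bases. A tautological morphism $t_j\to t_{j'}$ is zero if $j\ne j'$, and is a scalar if $j=j'$. Therefore
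\[ \Phi^\dagger\Phi=\bigoplus_j\ide\otimes M_j\qquad\text{and}\qquad z'\in\bigoplus_j\Hom(\one,t_j)\otimes\ker M_j , \]
for some matrices $M_j$. These matrices do not change when $t$ is replaced by the Euclidean space $\RR^b$. In that setting $\Phi^\dagger\Phi$ and $\Phi$ have the same kernel.

Suppose that $0\neq g\in\ker M_j$. Choose isotropic vectors $\alpha,\eta\in\C^b$ with $q(\alpha,\eta)=1$. Then $\eta^j$ is harmonic, and so
\[ E_\alpha^{d+1}(\eta^jg)=0\qquad\text{in }\Sym^\ast(\C^b)[u,v]. \]
As $b\ge3$, the elements $\alpha,\eta,u,v$ and $\pi-2uv$ are algebraically independent. In these coordinates $E_\alpha=\alpha\,\partial_u+v\,\partial_\eta$, and the vanishing means that $j+\deg_ug\le d$. Since $\deg_ug\ge d-m$, we find that $j\le m$.

The coefficients of $z'$ thus have codimension $j-m\le0$. They vanish by \eqref{low} if $j\ge1$, and they have negative codimension if $j=0$. Hence $z'=0$.
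\end{proof}

\begin{remark}\label{short}
Two points separate Theorem \ref{main} from Conjecture \ref{conj} for all Hilbert schemes.

First, Proposition \ref{sl2} does not exclude highest weight vectors of positive weight. The first groups of negative degree not covered by \eqref{low} consist of codimension $2$ cycles on $t^{\otimes 3}$. For instance, the summand $\bigwedge^3t$ occurs in the motive of $S^{[6]}$.

Second, the operator $A$ in \eqref{cas} vanishes on $\bigwedge^bt$, which first occurs for $n=b(b+1)/2$. This summand carries the determinant of $H^2_{tr}(S,\QQ)$, an invariant Hodge class that is not tautological. Going beyond the bound would therefore require information about this class, and about the finite-dimensionality of $t$ (cf. \cite{Yin}).
\end{remark}

\end{document}
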